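\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{,\ldots,}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\begin{document}

\title[Uniform bounds for multiplicatively dependent translations]{Uniform bounds for multiplicatively dependent translations of algebraic numbers}
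\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha_1\bb\alpha_n$ be pairwise distinct algebraic numbers and let $h$ be the Weil height. We prove that $(\alpha_1+t\bb\alpha_n+t)$ is multiplicatively dependent for at most $n(n-1)$ algebraic numbers $t$ with $1+h(t)\le c\min_i h(\alpha_i)$, where $c>0$ is effectively computable and depends only on $n$. For dependence modulo an arbitrary group of rank $r$ the bound is $n(n+r-1)$, with $c$ depending on $n$ and $r$. These bounds are optimal up to a factor $2$. It follows that the longest runs of consecutive multiplicatively dependent $n$-tuples of large integers have length of order exactly $n^2$. We also determine when a dependent pair of algebraic numbers stays dependent after a perturbation of small height, answering a question of Vukusic and Ziegler.
\end{abstract}

\maketitle

\section{Introduction}

Non-zero complex numbers $z_1\bb z_n$ form a \textit{multiplicatively dependent} tuple if
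\[
 z_1^{k_1}\cdots z_n^{k_n}=1
\]
for some integers $k_1\bb k_n$ which do not all vanish. If the product is only required to lie in a given subgroup $\Gamma$ of $\C^*$, the tuple is \textit{multiplicatively dependent modulo $\Gamma$}. The rank of $\Gamma$ is the dimension of $\Gamma\otimes\Q$, and $h$ denotes the absolute logarithmic Weil height.

Let $\alpha_1\bb\alpha_n$ be pairwise distinct algebraic numbers. By a theorem of Bombieri, Masser and Zannier \cite{BMZ}, the numbers $t$ for which the translation $(\alpha_1+t\bb\alpha_n+t)$ is multiplicatively dependent have height bounded in terms of the $\alpha_i$. In particular, only finitely many of them are integers. Dubickas and Sha \cite{DS} raised the problem of counting these. For pairs of integers they conjectured that there are never more than $13$, and they derived an absolute bound from the $abc$ conjecture. Their unconditional bounds depend on the pair.

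Vukusic and Ziegler \cite{VZ} turned to consecutive values of $t$. They showed that if $(a+t,b+t,c+t)$ is multiplicatively dependent for $t=0,1,2$, where $a,b,c>1$ are distinct integers and $a\notin\{2,8\}$, then $b$ and $c$ are effectively bounded in terms of $a$. Bennett, Pink and Vukusic \cite{BPV} settled the case $a=2$, and Shparlinski and Sleiman \cite{SS} estimated the number of triples which are dependent of maximal rank for $t=0,1$. Vukusic and Ziegler also asked what happens for algebraic numbers and for longer tuples.

We prove an unconditional uniform bound for tuples of every length, with no entry fixed and no restriction on degrees. There is an effectively computable $c=c(n,r)>0$ such that, for every group $\Gamma$ of rank at most $r$, the translation $(\alpha_1+t\bb\alpha_n+t)$ is multiplicatively dependent modulo $\Gamma$ for at most $n(n+r-1)$ algebraic numbers $t$ with
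\[
 1+h(t)\le c\min_i h(\alpha_i).
\]
For all other $t$ in this range, every monomial in the $\alpha_i+t$ has the largest possible height up to a constant factor. This is Theorem~\ref{thm:main}, our main result. The number $n(n+r-1)$ is optimal up to a factor $2$, and the range of $t$ is optimal up to the value of $c$. Translations of larger height are not covered, so the conjecture of Dubickas and Sha itself remains open.

Section~\ref{sec:pairs} treats pairs, where we allow the two entries to move independently. In Section~\ref{sec:tuples} we construct tuples with many dependent translations, state the main theorem and apply it to consecutive tuples. The proofs of the two central results are in Section~\ref{sec:proof}.

The proof does not use linear forms in logarithms. The number $n(n+r-1)$ arises as the degree of a Wronskian, and a height inequality carries this information from functions to numbers. The main difficulty is that the heights of the $\alpha_i$ may have completely different sizes. We use weights inversely proportional to the heights, as in Vojta's method \cite{Vojta} and its developments by R\'emond \cite{Remond} and Maurin \cite{Maurin}, together with Faltings' product theorem \cite{Faltings,Evertse}. The idea of obtaining uniformity from a compact set of real exponents comes from Habegger's proof of the bounded height conjecture \cite{Habegger}. His theorem does not apply directly here, because the linear variety with coordinates $x_i+t$ is covered by anomalous subvarieties. Also close are the results of Amoroso, Masser and Zannier \cite{AMZ1,AMZ2}, who bound the heights of solutions of equations in one unknown such as $x^\lambda+(1-x)^\lambda=1$, with varying integer or rational exponents.

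Proofs of the Zilber--Pink conjecture have been announced very recently; see the introduction of \cite{DO}. That conjecture applies when a set of more than $n$ translations is fixed, and we claim no novelty for qualitative statements which can be extracted from it, such as the mere existence of a bound for the length of a run. In Theorem~\ref{thm:main}, however, every $t$ is a new unknown which carries just one relation, so the intersection is not an unlikely one. We do not use the conjecture.

\section{Consecutive pairs of multiplicatively dependent algebraic numbers}\label{sec:pairs}

Let $1<a<b$ be multiplicatively dependent integers. LeVeque's theorem \cite{LeVeque} is equivalent to the statement that $(a+1,b+1)$ is then independent unless $(a,b)=(2,8)$. More generally, a theorem of Bennett \cite{Bennett} excludes dependent pairs $(a+\eps,b+\delta)$ with small non-zero integers $\eps,\delta$; see \cite[Theorems 1 and 2]{VZ}. Vukusic and Ziegler \cite[Question 2]{VZ} asked whether such a perturbation can preserve dependence in a number field.

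It can: if $\zeta$ is a root of unity, then $(\alpha,\zeta\alpha)$ and $(\alpha+\eps,\zeta\alpha+\zeta\eps)$ are both dependent. Our first theorem says that there are no other examples, even if the field is allowed to vary.

\begin{thm}\label{thm:pairs}
There is an effectively computable absolute constant $c_0>0$ with the following property. Let $\alpha,\beta,\eps,\delta$ be non-zero algebraic numbers with
\[
 1+\max\{h(\eps),h(\delta)\}\le c_0\min\{h(\alpha),h(\beta)\}.
\]
Then $(\alpha,\beta)$ and $(\alpha+\eps,\beta+\delta)$ are both multiplicatively dependent if and only if $\beta=\zeta\alpha$ and $\delta=\zeta\eps$ for a root of unity $\zeta$.
\end{thm}

The proof is in Section~\ref{sec:proofpairs}. The following consequence addresses \cite[Question 1]{VZ}.

\begin{cor}
Let $K$ be a number field. There are only finitely many pairs of distinct $\alpha,\beta\in K$ such that $(\alpha,\beta)$ and $(\alpha+1,\beta+1)$ are multiplicatively dependent and none of these four numbers is a root of unity. The pairs can be determined effectively.
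\end{cor}

\begin{proof}
Theorem~\ref{thm:pairs} with $\eps=\delta=1$ shows that one entry, say $\alpha$, has height less than $1/c_0$. This leaves finitely many $\alpha$. Let $S$ consist of the infinite places and the places at which $\alpha$ or $\alpha+1$ is not a unit. Then $\beta$ and $\beta+1$ are $S$-units, and the $S$-unit equation can be solved effectively \cite{Gyory}.
\end{proof}

\section{Consecutive $n$-tuples of multiplicatively dependent numbers}\label{sec:tuples}

An $n$-tuple has $n$ free entries and each dependent translation imposes one condition. One might therefore expect at most about $n$ dependent translations of small height. In fact there can be quadratically many.

\begin{thm}\label{thm:examples}
\textup{(a)} For $n\ge3$ there are $n$-tuples of pairwise distinct integers, with arbitrarily large smallest entry, which have at least $\max\{2n-4,n^2/9\}$ consecutive multiplicatively dependent translations.

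\textup{(b)} For $n\ge1$ and $r\ge0$ there is a set $T$ of $nr+\binom n2$ algebraic numbers with the following property. There are pairwise distinct algebraic $\alpha_1\bb\alpha_n$ with $\min_i h(\alpha_i)$ arbitrarily large and, for each of these tuples, a group $\Gamma\subset\Qb^*$ of rank at most $r$, such that $(\alpha_1+t\bb\alpha_n+t)$ is multiplicatively dependent modulo $\Gamma$ for all $t\in T$.
\end{thm}

\begin{proof}
(a) Let $x$ be a large integer, let $q\ge1$ and let $\mathcal B$ be a set of $n-q-1$ integers. Take the entries $x+s(s+1)$ for $0\le s\le q$ and $(x+b)^2-b$ for $b\in\mathcal B$. For $t=b-s^2$ we have
\[
 (x+b)^2-b+t=\bigl(x+s(s+1)+t\bigr)\bigl(x+(s-1)s+t\bigr),
\]
so the translation by $t$ is dependent. The choice $q=1$, $\mathcal B=\{0,2\bb 2n-6\}$ covers all $t$ from $-1$ to $2n-6$. Now choose $q=\lfloor n/3\rfloor$ and $\mathcal B=\{0,1\bb n-q-2\}$. Since $|\mathcal B|\ge 2q-1$, this covers all $t$ from $-q^2$ to $n-q-2$. These are $q^2+n-q-1\ge n^2/9$ values.

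(b) Let $\zeta_1\bb\zeta_n$ be distinct roots of unity. For integers $b_1\bb b_n,e_1\bb e_r$ and a large integer $x$, put $\alpha_i=\zeta_ix+b_i$ and let $\Gamma$ be generated by $x+e_1\bb x+e_r$. For $t=\zeta_ie_k-b_i$ we have $\alpha_i+t=\zeta_i(x+e_k)$. For $i<j$ and $t=(\zeta_ib_j-\zeta_jb_i)/(\zeta_j-\zeta_i)$ we have $\zeta_j(\alpha_i+t)=\zeta_i(\alpha_j+t)$. These values of $t$ are distinct linear forms in the $b_i$ and $e_k$, so they are distinct for a suitable choice of these integers.
\end{proof}

For example, $(x,x+2,x^2,x^2+4x+2)$ has dependent translations for $t=-1,0,1,2$. Part (a) gives a positive answer to the first part of \cite[Question 5]{VZ} for all $n\ge4$. Our main theorem shows that these examples have the right order of magnitude.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $r\ge0$. There is an effectively computable $c=c(n,r)\in(0,1/2]$ with the following property. Let $\alpha_1\bb\alpha_n$ be pairwise distinct algebraic numbers and let $\Gamma\subset\Qb^*$ be a group of rank at most $r$. Then, with at most $n(n+r-1)$ exceptions, every algebraic number $t$ with
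\begin{equation}\label{eq:range}
 1+h(t)\le c\min_i h(\alpha_i)
\end{equation}
satisfies
\begin{equation}\label{eq:main}
 h\bigl(\gamma(\alpha_1+t)^{k_1}\cdots(\alpha_n+t)^{k_n}\bigr)\ge c\max_i|k_i|h(\alpha_i)
 \quad\text{for all }\gamma\in\Gamma\text{ and }k_1\bb k_n\in\Z.
\end{equation}
In particular, $(\alpha_1+t\bb\alpha_n+t)$ is multiplicatively dependent modulo $\Gamma$ for at most $n(n+r-1)$ numbers $t$ in the range \eqref{eq:range}.
\end{thm}

The bound equals $nr+2\binom n2$, to be compared with $nr+\binom n2$ in Theorem~\ref{thm:examples}(b). Some condition like \eqref{eq:range} is necessary: as $\zeta$ runs through the roots of unity, the numbers $t=\zeta-\alpha_i$ give infinitely many dependent translations with $h(t)\le h(\alpha_i)+\log2$.

Before proving the theorem we draw three conclusions. The first follows at once from Theorems~\ref{thm:examples} and~\ref{thm:main}.

\begin{cor}\label{cor:integers}
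Let $0<a_1<\dots<a_n$ be integers and $c=c(n,0)$. Then $(a_1+t\bb a_n+t)$ is multiplicatively dependent for at most $n(n-1)$ integers $t$ with $1\le t\le a_1^c/3$. Hence, for $n\ge3$, the greatest number $R(n)$ of consecutive dependent translations which occurs with arbitrarily large $a_1$ satisfies
\[
 n^2/9\le R(n)\le n(n-1).
\]
\end{cor}

The second has no hypothesis on heights.

\begin{cor}\label{cor:AP}
There are effectively computable $C,\eta>0$, depending only on $n$ and $r$, with the following property. Let $z_1\bb z_n$ be pairwise distinct complex numbers, let $q\in\C^*$ and let $\Gamma\subset\C^*$ have rank at most $r$. Then, for every $L\ge1$, the tuple $(z_1+qt\bb z_n+qt)$ is multiplicatively dependent modulo $\Gamma$ for at most $CL^{1-\eta}$ integers $t\in[1,L]$. In particular, it is so for at most $C^{1/\eta}$ consecutive integers $t$.
\end{cor}

\begin{proof}
Dividing the $z_i$ by $q$ and adjoining $q$ to $\Gamma$, we may assume that $q=1$ and that $\Gamma$ has rank at most $r+1$. For each of the $t$ to be counted, fix a non-trivial relation $\prod_i(z_i+t)^{k_i}=\gamma_t\in\Gamma$. Consider the $\Q$-algebra generated by the $z_i$, the $1/(z_i-z_j)$ with $i\ne j$, and the $1/(z_i+t)$ for these $t$. It has a homomorphism to $\Qb$. This preserves the relations, keeps the $z_i$ distinct and does not increase the rank of the group generated by the $\gamma_t$. So we may assume that all numbers are algebraic.

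Put $c=c(n,r+1)$ and $\ell=\lceil L^{c/4}\rceil$, and cover the integers in $[1,L]$ by at most $L/\ell+1$ disjoint blocks $\{s+1\bb s+\ell\}$. If $c\,h(z_i+s)\ge1+\log\ell$ for all $i$, then by Theorem~\ref{thm:main} the block contributes at most $n(n+r)$ values. If this condition fails for distinct $s$ and $s'$ with the same $i$, then
\[
 \log|s-s'|\le h(z_i+s)+h(z_i+s')+\log2\le\tfrac12\log L+O_{n,r}(1).
\]
So the remaining blocks contain $O_{n,r}(L^{1/2})$ integers, and we can take $\eta=c/4$.
\end{proof}

For the third conclusion, recall from \cite{VZ} that a dependent $n$-tuple is \textit{$n$-multiplicatively dependent} if none of its proper subtuples is dependent. The proof compares two solutions, as is usual for unit equations (see \cite{BS}), and for this reason the result is not effective.

\begin{cor}\label{cor:finite}
Let $d\ge1$ and let $T$ be a set of $2n(2n-1)+1$ algebraic numbers. Only finitely many $n$-tuples of pairwise distinct algebraic numbers of degree at most $d$ have $n$-multiplicatively dependent translations for all $t\in T$.
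\end{cor}

\begin{proof}
We use the seminormed space $\Qb^*\otimes\R$ described at the beginning of Section~\ref{sec:aux}. Suppose there is an infinite sequence of such tuples. By Northcott's theorem we may assume that $h(\alpha_i)\to\infty$ for $i$ in a non-empty set $J$, while the other entries are constant. For each tuple and each $t\in T$ there is a relation in which all exponents are non-zero. After scaling, it shows that a vector
\[
 v_t=\sum_{i\in J}\frac{b_{ti}}{h(\alpha_i)}[\alpha_i+t],\qquad \max_{i\in J}|b_{ti}|=1,
\]
lies in the fixed finite-dimensional space spanned by the $[\alpha_i+t]$ with $i\notin J$. Eventually $\|v_t\|\le2n$. Passing to a subsequence, we may thus assume that $\|v_t-v_t'\|<c(2|J|,0)$ for any two tuples $\alpha,\alpha'$ and all $t\in T$. Choose $\alpha$ far out in the sequence, and then $\alpha'$ so far out that the numbers $\alpha_i,\alpha_i'$ with $i\in J$ are pairwise distinct. By homogeneity and continuity, \eqref{eq:main} with $\Gamma=\{1\}$ extends to real exponents. So every $t\in T$ is an exception for this $2|J|$-tuple, contrary to Theorem~\ref{thm:main}.
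\end{proof}

\section{Proof of Theorems \ref{thm:pairs} and \ref{thm:main}}\label{sec:proof}

Both theorems follow from one height inequality, Proposition~\ref{prop}. We collect the tools in Section~\ref{sec:aux}, prove the inequality in Sections~\ref{sec:ineq} and~\ref{sec:key}, and apply it in the last two subsections.

\subsection{Auxiliary results}\label{sec:aux}

For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual or a $p$-adic absolute value of $\Q$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. For a non-zero vector or polynomial $P$, let $|P|_v$ be the largest absolute value of a coefficient and let $h(P)=\sum_vn_v\log|P|_v$. We write $[\beta]$ for the image of $\beta\in\Qb^*$ in the real vector space $\Qb^*\otimes\R$, written additively. This space carries the seminorm
\[
 \Bigl\|\sum_i b_i[\beta_i]\Bigr\|=\frac12\sum_vn_v\Bigl|\sum_ib_i\log|\beta_i|_v\Bigr|,
\]
and $\|[\beta]\|=h(\beta)$. We often use that $|h(\alpha+t)-h(\alpha)|\le h(t)+\log 2$.

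We need two known theorems. The first is the product theorem in the effective form due to Evertse \cite[Corollary to Theorems 1 and 2]{Evertse}.

\begin{knownthm}[Faltings, Evertse]\label{thm:product}
For $n\ge1$ and $0<\sigma\le1$ there is an effectively computable $\Psi=\Psi(n,\sigma)\ge1$ with the following property. Let $G\neq0$ be a multihomogeneous form over $\Qb$ on $\PP^{n_1}\times\dots\times\PP^{n_q}$, where $n_1+\dots+n_q\le n$. Suppose that its multidegree $(d_1\bb d_q)$ satisfies $d_b\ge\Psi d_{b+1}$ for $b<q$, and $d_q\ge\Psi$. Suppose that every partial derivative of $G$ of orders $k_1\bb k_q$ in the $q$ blocks, with $\sum_b k_b/d_b\le\sigma$, vanishes at the algebraic point $(\xi_1\bb\xi_q)$. Then for some $b$ there is a form $P\ne0$ over $\Qb$ in the $b$-th block with
\[
 P(\xi_b)=0,\qquad \deg P\le\Psi,\qquad d_b\,h(P)\le\Psi\cdot\bigl(h(G)+d_1+\dots+d_q\bigr).
\]
\end{knownthm}

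Evertse states bounds of this shape for the degree and height of a proper subvariety of $\PP^{n_b}$ through $\xi_b$, and $P$ is obtained by specialising its Chow form. He assumes $q\ge2$. For $q=1$, multiply $G$ by a coordinate on an additional factor $\PP^1$ and choose there a point of very large height.

The second is Siegel's lemma \cite{BV}.

\begin{knownthm}[Bombieri, Vaaler]\label{thm:siegel}
Let $\mathcal S\subset\Qb^J$ be a non-zero subspace which is defined over a number field $K$ and is cut out by linear forms over $\Qb$ of height at most $H$. Then $\mathcal S\cap K^J$ contains a non-zero vector of height at most
\[
 \frac{J-\dim\mathcal S}{\dim\mathcal S}\Bigl(H+\frac12\log J\Bigr)+\frac{\log|\operatorname{disc}K|}{2[K:\Q]}.
\]
\end{knownthm}

The linear forms need not be defined over $K$. Indeed, the bound in \cite{BV} depends on the absolute height of $\mathcal S$, which is at most $(J-\dim\mathcal S)(H+\frac12\log J)$ by Hadamard's inequality.

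The next lemma is the analogue of Theorem~\ref{thm:main} for functions. A similar count of the zeros of a Wronskian is used in a different context in \cite{GK}.

\begin{lem}\label{lem:wronski}
Let $E$ be a field of characteristic $0$ with a derivation $D$ and field of constants $E_0$. Let $f_1\bb f_s\in E\setminus E_0$ be pairwise distinct and let $U\subset E$ be an $E_0$-subspace of dimension at most $r$. Then there are at most $s(s+r-1)$ elements $t\in E_0$ for which
\[
 \frac{Df_1}{f_1+t}\bb\frac{Df_s}{f_s+t}
\]
are linearly dependent over $E_0$ modulo $U$.
\end{lem}

\begin{proof}
We may assume that $U$ has a basis $g_1\bb g_r$. Extend $D$ to the rational function field $E(T)$ by $DT=0$. The field of constants becomes $E_0(T)$. Suppose that
\[
 \sum_ip_i(T)\frac{Df_i}{f_i+T}+\sum_kq_k(T)g_k=0\qquad\text{with }p_i,q_k\in E_0[T].
\]
The residue at $T=-f_i$ gives $p_i(-f_i)=0$. As a non-constant element, $f_i$ is transcendental over $E_0$. So all $p_i$ vanish, and then so do all $q_k$. Therefore the Wronskian $W(T)$, with respect to $D$, of the $s+r$ elements $Df_i/(f_i+T)$ and $g_k$ is non-zero.

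The entries of its $i$-th column, for $i\le s$, are $E$-linear combinations of $(f_i+T)^{-1}\bb(f_i+T)^{-s-r}$. The other columns do not involve $T$. Hence $W(T)\prod_i(f_i+T)^{s+r}$ is a non-zero polynomial of degree at most $s(s+r-1)$. It vanishes at each of the $t$ in question.
\end{proof}

Now let $E$ be the function field of a complex variety of dimension $s$. For $g_1\bb g_s\in E$, let $\deg(g_1\bb g_s)$ be $[E:\C(g_1\bb g_s)]$ if this is finite, and $0$ otherwise. By a \textit{full valuation} we mean a surjective valuation $\nu\colon E^*\to\Z^s$, for the lexicographic order, which is trivial on $\C^*$. Facts like the following are familiar in tropical geometry (compare \cite{ST}); we include a proof.

\begin{lem}\label{lem:val}
\textup{(a)} For every full valuation $\nu$ and all $g_1\bb g_s\in E^*$ we have
\[
 |\det(\nu(g_1)\bb\nu(g_s))|\le\deg(g_1\bb g_s).
\]
\textup{(b)} Let $\omega=\sum_kc_k\dlog g_{k1}\wedge\dots\wedge\dlog g_{ks}$ with $c_k\in\C$ and $g_{ki}\in E^*$. If $\omega\ne0$, then there is a full valuation $\nu$ with $\sum_kc_k\det(\nu(g_{k1})\bb\nu(g_{ks}))\neq0$.
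\end{lem}

\begin{proof}
(a) If the determinant is non-zero, distinct monomials in the $g_i$ have distinct values. So the $g_i$ are algebraically independent, and the $\nu(g_i)$ generate the value group of $\C(g_1\bb g_s)$. The left-hand side is then a ramification index, which is at most the degree.

(b) We use induction on $s$, the case $s=0$ being trivial. Take a smooth projective model $X$ on which all $g_{ki}$ are morphisms to $\PP^1$ whose zeros and poles lie on a divisor with simple normal crossings. Write $\omega=\sum_kc_k\omega_k$, where we may assume that all $\omega_k$ are non-zero.

Suppose first that $\omega$ is holomorphic on $X$. The form $\omega_k$ is the pull-back of a form under the generically finite map $(g_{k1}\bb g_{ks})\colon X\to(\PP^1)^s$. The trace of $\omega$ under this map is a holomorphic $s$-form on $(\PP^1)^s$, hence zero. The integral $\int_X\omega\wedge\overline{\omega_k}$ converges absolutely, since $\omega_k$ has only simple poles, and summing over the fibres shows that it vanishes. Thus $\int_X\omega\wedge\overline\omega=0$, which contradicts $\omega\ne0$.

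So $\omega$ has a non-zero residue along some prime divisor $Z$. Choose $\pi\in E$ with $\ord_Z\pi=1$, and for $g\in E^*$ let $g'\in\C(Z)^*$ be the restriction of $g\pi^{-\ord_Zg}$. The residue is
\[
 \sum_kc_k\sum_{i=1}^s(-1)^{i-1}\ord_Z(g_{ki})\bigwedge_{j\ne i}\dlog g_{kj}'.
\]
The induction hypothesis for this form gives a full valuation $\nu'$ of $\C(Z)$. By Laplace expansion, $\nu(g)=(\ord_Zg,\nu'(g'))$ has the required property.
\end{proof}

\subsection{A height inequality}\label{sec:ineq}

Let $\alpha=(\alpha_1\bb\alpha_n)$ and $t_1\bb t_m$ be algebraic, with $h_i:=h(\alpha_i)>0$ for all $i$. We put
\[
 \theta=\frac{1+\max_kh(t_k)}{\min_ih_i}
\]
and assume that $\theta\le1$. Then for all $i$ and $k$
\begin{equation}\label{eq:theta}
 1+h(t_k)\le\theta h_i,\qquad \alpha_i+t_k\ne0,\qquad h(\alpha_i+t_k)\le2h_i.
\end{equation}
We consider real arrays $w=(w_{lik})$ with $1\le i\le n$ and $1\le l,k\le m$.

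\begin{defi}
The array $w$ is \textit{rigid} for $\alpha,t_1\bb t_m$ if the following holds. Let $Y\subset\C^n$ be any irreducible variety through $\alpha$, with coordinate functions $x_1\bb x_n$, and let $\lambda_1\bb\lambda_n$ be any positive reals. Then $D=0$ is the only $\C$-derivation of $\C(Y)$ with
\begin{equation}\label{eq:rigid}
 \sum_{i,k}\lambda_iw_{lik}\frac{Dx_i}{x_i+t_k}=0\qquad\text{for }l=1\bb m.
\end{equation}
\end{defi}

\begin{prop}\label{prop}
Let $\W$ be a compact set of arrays with entries in $[-1,1]$ which is semialgebraic over $\Q$. There is an effectively computable $\mu=\mu(\W)\in(0,1]$ with the following property. If $\theta\le\mu$ and all elements of $\W$ are rigid for $\alpha,t_1\bb t_m$, then every $w\in\W$ satisfies
\[
 H(w):=\max_l\Bigl\|\sum_{i,k}\frac{w_{lik}}{h_i}[\alpha_i+t_k]\Bigr\|\ge\mu.
\]
\end{prop}

The idea of the proof is that a small value of $H(w)$ always produces a new algebraic relation of small height between the $\alpha_i$, which cannot happen indefinitely.

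\begin{defi}
Let $Q\ge1$. A \textit{$Q$-relation} is a non-zero $P\in\Qb[X_1\bb X_n]$ with $P(\alpha)=0$ and $\deg P\le Q$ such that
\[
 h_i\le Qh_j\quad\text{and}\quad h(P)\le Q\theta h_i
\]
for all variables $X_i,X_j$ which occur in $P$, including $i=j$. A set $B\subset\{1\bb n\}$ is \textit{$Q$-free} if there is no $Q$-relation in the variables $X_B=(X_i)_{i\in B}$.
\end{defi}

The empty set is always $Q$-free, and the family of $Q$-free sets shrinks as $Q$ grows. For a non-zero power series $F$ in the variables $z_i=X_i-\alpha_i$, let $\ind F$ be the minimum of $\sum_i\kappa_ih_i$ over the monomials $z^\kappa$ which occur in $F$.

\begin{lem}\label{lem:index}
For every $A\ge1$ there is an effectively computable integer $Q'=Q'(n,A)$ with the following property. Let $B$ be non-empty, and suppose that for arbitrarily large $R$ there is a non-zero $G\in\Qb[X_B]$ with
\[
 \deg_{X_i}G\le AR/h_i\quad(i\in B),\qquad h(G)\le A\theta R,\qquad \ind G>R/A.
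\]
Then $B$ is not $Q'$-free.
\end{lem}

\begin{proof}
Define $K_0=1$, $\sigma_e=1/(2nA^2K_e^n)$ and $K_{e+1}=2K_e\Psi(n,\sigma_e)$. Arrange the $h_i$ with $i\in B$ in increasing order. There are fewer than $n$ quotients of neighbours, so for some $e<n$ none of them lies in $(K_e,K_{e+1}]$. Cut $B$ into blocks at the quotients larger than $K_{e+1}$, and let $H_1<\dots<H_q$ be the smallest heights in the blocks. Then $H_{b+1}>K_{e+1}H_b$, and $H_b\le h_i\le K_e^nH_b$ in the $b$-th block.

Homogenise $G$ to degree $d_b=\lceil nAR/H_b\rceil$ in the $b$-th block. For large $R$ we have $d_b\le2nAR/H_b$, and the degree conditions of Theorem~\ref{thm:product} hold with $\Psi=\Psi(n,\sigma_e)$. If a derivative $\partial^\kappa$ has orders $k_b$ in the blocks and $\sum_bk_b/d_b\le\sigma_e$, then
\[
 \sum_i\kappa_ih_i\le K_e^n\sum_bk_bH_b\le2nARK_e^n\sigma_e=R/A.
\]
So the vanishing condition holds at $\alpha$ as well; derivatives in the homogenising variables are covered by Euler's identity. Since $\sum_bd_b\le2n^2A\theta R$, the theorem gives a non-zero polynomial in the variables of one block $b$ which vanishes at $\alpha$, has degree at most $\Psi$ and has height at most $3n\Psi\theta H_b$. This is a $Q'$-relation for any $Q'\ge3nK_n^n$.
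\end{proof}

\begin{lem}\label{lem:key}
For every integer $Q\ge1$ there are an integer $Q^+\ge Q$ and a number $\mu_Q\in(0,1]$, effectively computable from $Q$ and $\W$, with the following property. Suppose that all elements of $\W$ are rigid, that $\theta\le\mu_Q$, and that $H(w)<\mu_Q$ for some $w\in\W$. Then no maximal $Q$-free set is $Q^+$-free.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop}, assuming Lemma~\ref{lem:key}]
Put $Q_0=1$ and $Q_{e+1}=Q_e^+$, and let $\mu$ be the minimum of the $\mu_{Q_e}$ for $0\le e\le2^n$. If the proposition failed for this $\mu$, the family of $Q_e$-free sets would decrease strictly $2^n+1$ times in a row. But it has at most $2^n$ members.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}

Let $B$ be a maximal $Q$-free set, and suppose that $\theta\le\mu$ and $H(w)<\mu$, where $\mu=\mu_Q$ is still to be chosen. In this subsection, constants implied by $\ll$ and $\gg$ are effectively computable from $Q$ and $\W$ (which includes $n$ and $m$). They do not depend on $\mu$, $\alpha$ or the $t_k$. We will introduce a large integer $M$, and then an integer $N$ which tends to infinity while everything else is fixed. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this limit and may depend on all other data.

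\step{Step 1: A variety through $\alpha$.}
Let $j\notin B$. By maximality there is a $Q$-relation $P$ in $X_B$ and $X_j$. View $P$ as a polynomial in $X_j$. None of its non-zero coefficients vanishes at $\alpha$, since it would be a $Q$-relation in $X_B$. Hence $X_j$ occurs in $P$, and some derivative $P_j$ of $P$ with respect to $X_j$, possibly $P$ itself, satisfies
\[
 P_j(\alpha)=0,\qquad\frac{\partial P_j}{\partial X_j}(\alpha)\ne0.
\]
Let $S_j$ be the set of $i\in B$ such that $X_i$ occurs in $P_j$. For $j\in B$ put $S_j=\{j\}$. Using \eqref{eq:theta} we have
\begin{equation}\label{eq:Pj}
 h(P_j)\ll\theta h_j\quad(j\notin B),\qquad Q^{-1}\le h_i/h_j\le Q\quad(i\in S_j).
\end{equation}
If $B$ were empty, we would get $h_1\le h(P_1)+\log2\ll\theta h_1$, which is false for small $\mu$. So $s:=|B|\ge1$.

The common zero set of the $P_j$ is smooth of dimension $s$ at $\alpha$. Let $Y$ be its irreducible component through $\alpha$ and let $E=\C(Y)$. The functions $z_i=x_i-\alpha_i$ with $i\in B$ are local parameters at $\alpha$, and $\deg Y\le Q^n$ by B\'ezout's theorem. Fix a number field $K$ over which $Y$, the $P_j$, $\alpha$ and the $t_k$ are defined.

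Call an $s$-element set $I\subset\{1\bb n\}$ a \textit{base} if $\deg(x_I)>0$. Then $B$ is a base, and $\deg(x_I)\le Q^n$ for every base. Form a graph on $\{1\bb n\}$ by joining $j$ to the elements of $S_j$. For a base $I$ the Jacobian $\det(\partial x_j/\partial z_i)_{j\in I,i\in B}$ is non-zero, and $\partial x_j/\partial z_i=0$ unless $i\in S_j$. So $I$ and $B$ have the same number of elements in each connected component of the graph.

Let $M\ge\max_ih_i$ be an integer and put $a_i=M/h_i$. Let $\lambda_i$ be $a_i$ divided by the largest $a_j$ in the component of $i$. Then $\lambda_i$ does not depend on $M$, and $Q^{-n}\le\lambda_i\le1$ by \eqref{eq:Pj}. Writing $a_I=\prod_{i\in I}a_i$ and $\lambda_I=\prod_{i\in I}\lambda_i$, we obtain
\begin{equation}\label{eq:bases}
 a_I/\lambda_I=a_B/\lambda_B,\quad\text{and hence}\quad a_I\ll a_B,\qquad\text{for every base }I.
\end{equation}

\step{Step 2: A map of large degree.}
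Let $u_{lik}$ be an integer nearest to $a_iw_{lik}$, so that $|u_{lik}|\le2a_i$, and put
\[
 \phi_l=\prod_{i,k}(x_i+t_k)^{u_{lik}}\in E^*.
\]
Since $u_{lik}/M\to w_{lik}/h_i$ as $M\to\infty$, for large $M$ we have
\begin{equation}\label{eq:small}
 h(\phi_l(\alpha))\le\mu M\qquad\text{for all }l.
\end{equation}
We claim that for large $M$, after renumbering the $\phi_l$,
\begin{equation}\label{eq:Delta}
 \Delta:=\deg(\phi_1\bb\phi_s)\gg a_B.
\end{equation}

For a set $\Lambda=\{l_1<\dots<l_s\}\subset\{1\bb m\}$ and a full valuation $\nu$ of $E$, define a polynomial in the entries of an array $y$ by
\[
 p_{\Lambda,\nu}(y)=\det\Bigl(\sum_{i,k}y_{lik}\,\nu(x_i+t_k)\Bigr)_{l\in\Lambda}.
\]
The coefficient of $y_{l_1i_1k_1}\cdots y_{l_si_sk_s}$ is $\det(\nu(x_{i_1}+t_{k_1})\bb\nu(x_{i_s}+t_{k_s}))$. By Lemma~\ref{lem:val}(a) this is an integer of absolute value at most $Q^n$, and it vanishes unless $\{i_1\bb i_s\}$ is a base. Thus all $p_{\Lambda,\nu}$ lie in a finite set $\mathcal P$ which depends only on $n,m,Q$. Moreover, if we write $a*w$ for the array $(a_iw_{lik})$, then \eqref{eq:bases} gives
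\begin{equation}\label{eq:homog}
 p_{\Lambda,\nu}(a*w)=\frac{a_B}{\lambda_B}\,p_{\Lambda,\nu}(\lambda*w).
\end{equation}

Consider the compact semialgebraic set
\[
 \mathcal K=\{\lambda'*w'\colon\lambda'\in[Q^{-n},1]^n,\ w'\in\W\}.
\]
For $y\in\mathcal K$, rigidity says that the $m$ forms $\sum_{i,k}y_{lik}\dlog(x_i+t_k)$ span $\Omega_{E/\C}$ over $E$. So $s$ of them have a non-zero wedge product, and Lemma~\ref{lem:val}(b) shows that some $p_{\Lambda,\nu}(y)$ is non-zero. In other words, the $p_{\Lambda,\nu}$ have no common zero on $\mathcal K$.

For each non-empty subset $\mathcal P'\subset\mathcal P$, the number $\min_{y\in\mathcal K}\max_{p\in\mathcal P'}|p(y)|$ can be computed by quantifier elimination. The smallest positive one of these finitely many numbers depends only on $Q$ and $\W$. Hence there are $\Lambda$ and $\nu$, independent of $M$, with $|p_{\Lambda,\nu}(\lambda*w)|\gg1$. By \eqref{eq:homog} we get $|p_{\Lambda,\nu}(a*w)|\gg a_B$. The polynomial is homogeneous of degree $s$, so for large $M$ also $|p_{\Lambda,\nu}(u)|\gg a_B$. Since $p_{\Lambda,\nu}(u)=\det(\nu(\phi_l))_{l\in\Lambda}$, Lemma~\ref{lem:val}(a) proves \eqref{eq:Delta}.

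From now on $M$ is fixed and $l$ runs from $1$ to $s$.

\step{Step 3: An auxiliary identity.}
Fix $i_0\in B$, and let $\Delta_l$ be the degree obtained from $\deg(\phi_1\bb\phi_s)$ on replacing $\phi_l$ by $x_{i_0}$. If $\Delta_l>0$, it counts isolated points in the intersection of the closure of $Y$ in $(\PP^1)^n$ with a hypersurface $X_{i_0}=\text{const}$ and with $s-1$ hypersurfaces of degree at most $2ma_i$ in $X_i$. The multihomogeneous B\'ezout theorem, \eqref{eq:bases} and \eqref{eq:Delta} give
\[
 a_{i_0}\Delta_l\ll\sum_{I\ni i_0}\deg(x_I)\,a_I\ll a_B\ll\Delta.
\]
So there is an effectively computable $\tau>0$, depending only on $Q$ and $\W$, with $\tau a_{i_0}\sum_l\Delta_l\le\Delta/3$. For a large integer $N$ put
\[
 R=MN,\qquad L=\lfloor\tau a_{i_0}N\rfloor.
\]
By \eqref{eq:theta} we have
\begin{equation}\label{eq:usum}
 N\sum_{l,i,k}|u_{lik}|\bigl(1+h(t_k)\bigr)\ll\theta R.
\end{equation}
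Note also that any term $o(N)$ is eventually smaller than $\theta R$.

Choose monomials $\psi_1\bb\psi_\Delta$ in $x_1\bb x_n$ which form a basis of $E$ over $\C(\phi_1\bb\phi_s)$. The $\Delta N^s$ functions
\begin{equation}\label{eq:basis}
 \psi_k\phi_1^{e_1}\cdots\phi_s^{e_s}\qquad(1\le k\le\Delta,\ 0\le e_l<N)
\end{equation}
are linearly independent. Let $V$ be their span over $\Qb$. For a fixed large $N_0$, every element of $V+x_{i_0}^LV$ is a polynomial of degree at most $N$ in each $\phi_l$, at most $L+N_0$ in $x_{i_0}$, and at most $N_0$ in each other $x_i$.

The dimension of the space of all such functions is a value of the multigraded Hilbert polynomial of the closure of the image of $Y$ under $(\phi_1\bb\phi_s,x_1\bb x_n)$ in $(\PP^1)^{s+n}$. This polynomial has total degree $s$. Its part of degree $s$ is multilinear, and the coefficients of that part are the numbers $\deg(g_1\bb g_s)$, where $g_1\bb g_s$ are chosen among the $s+n$ coordinates. Hence, for large $N$,
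\[
 \dim(V+x_{i_0}^LV)\le\Delta N^s+LN^{s-1}\sum_l\Delta_l+O(N^{s-1})\le\tfrac32\Delta N^s.
\]
Therefore the pairs $(F_0,F_1)\in V^2$ with
\begin{equation}\label{eq:identity}
 F_0=x_{i_0}^LF_1
\end{equation}
form a subspace $\mathcal S$ whose codimension is at most three times its dimension. With respect to the basis \eqref{eq:basis} it is defined over $K$.

To find equations of small height for $\mathcal S$, consider the points $\xi\in Y$ such that $\xi_i$ is a root of unity for all $i\in B$, no $\xi_i+t_k$ is zero, and for no $j\notin B$ does the leading coefficient $\ell_j\in K[X_B]$ of $P_j$ with respect to $X_j$ vanish at $\xi$. These points are Zariski dense in $Y$, so evaluating \eqref{eq:identity} at them cuts out $\mathcal S$. By \eqref{eq:Pj} they satisfy $h(\xi_j)\ll\theta h_j$ for all $j$, and hence
\[
 h(\phi_l(\xi))\ll\sum_ia_i\theta h_i\ll\theta M.
\]
So the resulting linear forms have height $\ll\theta R$ for large $N$. By Theorem~\ref{thm:siegel} there is a non-zero solution of \eqref{eq:identity} whose coefficient vector $\mathbf c$ has entries in $K$ and satisfies
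\begin{equation}\label{eq:hc}
 h(\mathbf c)\ll\theta R.
\end{equation}
Here $F_1\ne0$, since otherwise $F_0=0$ as well.

\step{Step 4: The index of $F_1$ is large.}
We expand all functions as power series in $z=(z_i)_{i\in B}$. For $j\notin B$ define a polynomial $\Phi_j$ by
\[
 P_j(\alpha_B+z,\alpha_j+y)=\frac{\partial P_j}{\partial X_j}(\alpha)\,\bigl(y-\Phi_j(z,y)\bigr),
\]
and for $j\in B$ put $\Phi_j=z_j$. Every monomial of $\Phi_j$ is divisible by $y^2$ or by some $z_i$ with $i\in S_j$. The series $y_j=x_j-\alpha_j$ is the formal limit of the iteration $y\mapsto\Phi_j(z,y)$ started at $y=0$.

Let $v$ be a place of $K$. Put $c_v=1$ if $v$ is finite and $c_v=2(Q+1)^n$ otherwise, and define
\[
 A_{jv}=c_v\max\Bigl\{1,\ |\Phi_j|_v,\ \max_k|\alpha_j+t_k|_v^{-1}\Bigr\},\qquad
 \rho_{iv}=\prod_{j\colon i\in S_j}A_{jv}^{-2}.
\]
By \eqref{eq:Pj} the polynomial $y-\Phi_j$ has height $\ll h_j$. With \eqref{eq:theta} this gives $\sum_vn_v\log A_{jv}\ll h_j$, and using \eqref{eq:Pj} again,
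\begin{equation}\label{eq:rho}
 \sum_vn_v\log\rho_{iv}^{-1}\ll h_i\qquad(i\in B).
\end{equation}

For $f=\sum_\kappa f_\kappa z^\kappa$, let $\|f\|_v$ be the supremum (for finite $v$) or the sum (for infinite $v$) of the numbers $|f_\kappa|_v\prod_i\rho_{iv}^{\kappa_i}$. This norm is submultiplicative. If $\|y\|_v\le A_{jv}^{-1}$, then every monomial occurring in $\Phi_j(z,y)$ has norm at most $A_{jv}^{-2}$, and so $\|\Phi_j(z,y)\|_v\le A_{jv}^{-1}$. It follows that $\|y_j\|_v\le A_{jv}^{-1}$. Consequently the series
\[
 \Bigl(\frac{x_j+t_k}{\alpha_j+t_k}\Bigr)^{\pm1}=\Bigl(1+\frac{y_j}{\alpha_j+t_k}\Bigr)^{\pm1}
\]
have norm at most $1$ at finite places and at most $2$ at infinite places. For $e=0,1$ we conclude that
\begin{equation}\label{eq:norms}
 \|F_e\|_v\le\Xi_v\,|\mathbf c|_v\prod_l\max\{1,|\phi_l(\alpha)|_v\}^N,
\end{equation}
where $\Xi_v$ is $\max_k\|\psi_k\|_v$, multiplied by $\Delta N^s2^{N\sum|u_{lik}|}$ if $v$ is infinite. Since $\|x_j\|_v\le c_v\max\{1,|\alpha_j|_v\}$ and the $\psi_k$ do not depend on $N$, it follows from \eqref{eq:usum} that $\sum_vn_v\log\max\{1,\Xi_v\}\ll\theta R$ for large $N$.

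Let $z^\kappa$ be a monomial of $F_1$ with $\sum_i\kappa_ih_i=\ind F_1$. No proper divisor of $z^\kappa$ occurs in $F_1$, so \eqref{eq:identity} gives $F_{0,\kappa}=\alpha_{i_0}^LF_{1,\kappa}$ for the coefficients of $z^\kappa$. We estimate the height of this pair of coefficients by \eqref{eq:norms}. With \eqref{eq:small}, \eqref{eq:hc}, \eqref{eq:rho} and $\theta\le\mu$ we get
\[
 \tau R-h_{i_0}\le Lh_{i_0}=h\bigl((F_{0,\kappa},F_{1,\kappa})\bigr)\ll\ind F_1+\mu R.
\]
We now fix $\mu=\mu_Q$ small enough in terms of $\tau$ and the implied constant. Then for large $N$
\begin{equation}\label{eq:ind}
 \ind F_1\gg R.
\end{equation}

\step{Step 5: A new relation.}
Multiplying each term of $F_1$ by $\prod_{l,i,k}(x_i+t_k)^{N|u_{lik}|}$, we obtain a polynomial $F\in K[X_1\bb X_n]$ which does not vanish identically on $Y$. Let $d_j=\deg_{X_j}F$. By \eqref{eq:usum} and \eqref{eq:hc} we have, for large $N$,
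\begin{equation}\label{eq:F}
 d_j\ll R/h_j,\qquad h(F)\ll\theta R.
\end{equation}
For $j\notin B$ the function $\ell_j(x_B)x_j$ is integral over $K[x_B]$. Hence so is
\[
 \hat F=F(x_1\bb x_n)\prod_{j\notin B}\ell_j(x_B)^{d_j}.
\]
Let $G\in K[X_B]$ be the norm of $\hat F$ from $K(Y)$ to $K(x_B)$. It is non-zero. The characteristic polynomial of $\hat F$ shows that $G$ is a multiple of $\hat F$ in $K[x_B,\hat F]\subset K[[z]]$. So \eqref{eq:ind} gives $\ind G\gg R$.

For $\xi_B$ outside a hypersurface, $G(\xi_B)$ is the product of the values $\hat F(\xi)$ at the $g=\deg(x_B)\le Q^n$ points $\xi\in Y$ above $\xi_B$. At these points, Cauchy's bound for the roots of $P_j(\xi_B,X_j)$ gives
\[
 |\ell_j(\xi_B)|_v\max\{1,|\xi_j|_v\}\le c_v|P_j|_v\prod_{i\in S_j}\max\{1,|\xi_i|_v\}^Q.
\]
Therefore
\[
 |G(\xi_B)|_v^{1/g}\le c_v^{2(d_1+\dots+d_n)}|F|_v\prod_{j\notin B}|P_j|_v^{d_j}\,\prod_{j=1}^n\prod_{i\in S_j}\max\{1,|\xi_i|_v\}^{Qd_j},
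\]
and by continuity this holds for all $\xi_B$ with coordinates in $\overline{K_v}$. Letting one coordinate tend to infinity, we obtain from \eqref{eq:Pj} and \eqref{eq:F} that
\[
 \deg_{X_i}G\ll\sum_{j\colon i\in S_j}d_j\ll R/h_i.
\]
Moreover, $|G|_v$ is at most the supremum of $|G(\xi_B)|_v$ on the unit polydisc. Summing over all places gives
\[
 h(G)\ll h(F)+\sum_jd_j+\sum_{j\notin B}d_jh(P_j)\ll\theta R.
\]
Thus the hypothesis of Lemma~\ref{lem:index} holds with an effectively computable $A$ which depends only on $Q$ and $\W$. So $B$ is not $Q^+$-free for $Q^+=\max\{Q,Q'(n,A)\}$. This proves Lemma~\ref{lem:key}, and with it Proposition~\ref{prop}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix $r$ and put $f(s)=s(s+r-1)$. Note that $f(s)+f(s')\le f(s+s')$. Let $U\subset\Qb^*\otimes\R$ be the space spanned by $\Gamma$, so that $\dim U\le r$. Call $t$ \textit{$c$-exceptional} if it satisfies \eqref{eq:range} and there are $\gamma\in U$ and reals $b_1\bb b_n$ with
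\[
 \max_i|b_i|=1,\qquad\Bigl\|\gamma+\sum_i\frac{b_i}{h_i}[\alpha_i+t]\Bigr\|<c.
\]
A number $t$ which satisfies \eqref{eq:range} but not \eqref{eq:main} is $c$-exceptional. We show by induction on $n$ that for a suitable $c$ there are at most $f(n)$ $c$-exceptional numbers. This property is preserved when $c$ decreases. Let $c'\in(0,1/2]$ be a rational constant which works for all shorter tuples (for $n=1$ take $c'=1/2$), and put
\[
 \eta=\frac{c'}{4n},\qquad m=f(n)+1.
\]

Let $\W$ be the set of arrays $w_{lik}=p_{lk}b_{ki}$ such that
\begin{itemize}
\item[(i)] $(p_{lk})$ is the matrix of an orthogonal projection of $\R^m$ of rank at least $m-r$;
\item[(ii)] all $b_{ki}$ lie in $[-1,1]$, and for every non-empty $J\subset\{1\bb n\}$ there are more than $f(|J|)$ indices $k$ with $\max_{i\in J}|b_{ki}|\ge\eta$.
\end{itemize}
This set is compact and semialgebraic over $\Q$, and its arrays have entries in $[-1,1]$.

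We check that all its elements are rigid whenever the $\alpha_i$ are pairwise distinct and the $t_k$ are pairwise distinct. Suppose that $D\ne0$ satisfies \eqref{eq:rigid} on some $Y$ through $\alpha$. The functions $x_i$ are pairwise distinct, and $J=\{i\colon Dx_i\ne0\}$ is non-empty. Put
\[
 e_k=\sum_{i\in J}\lambda_ib_{ki}\frac{Dx_i}{x_i+t_k}.
\]
Then $\sum_kp_{lk}e_k=0$ for all $l$. By (i) the $e_k$ span a space of dimension at most $r$ over $\R$, and hence also over the constants of $D$. By (ii), for more than $f(|J|)$ indices $k$ the elements $Dx_i/(x_i+t_k)$ with $i\in J$ are linearly dependent modulo this space. This contradicts Lemma~\ref{lem:wronski}.

Now put $c=\min\{c'/2,\ \mu(\W)/m\}$, and suppose that $t_1\bb t_m$ are distinct $c$-exceptional numbers. Then $\theta\le c$, and there are $\gamma_k\in U$ and reals $b_{ki}$ with $\max_i|b_{ki}|=1$ such that
\[
 \|\gamma_k+v_k\|<c,\qquad\text{where } v_k=\sum_i\frac{b_{ki}}{h_i}[\alpha_i+t_k].
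\]
We claim that the $b_{ki}$ satisfy (ii). For $J=\{1\bb n\}$ this is clear. Otherwise let $I$ be the complement of $J$. If $\max_{i\in J}|b_{ki}|<\eta$, then $\max_{i\in I}|b_{ki}|=1$, and by \eqref{eq:theta}
\[
 \Bigl\|\gamma_k+\sum_{i\in I}\frac{b_{ki}}{h_i}[\alpha_i+t_k]\Bigr\|<c+2n\eta\le c'.
\]
So $t_k$ is $c'$-exceptional for the shorter tuple $(\alpha_i)_{i\in I}$. By induction this happens for at most $f(|I|)$ indices $k$. Since $m-f(|I|)>f(|J|)$, the claim follows.

Let $(p_{lk})$ be the orthogonal projection onto $\{y\in\R^m\colon\sum_ky_k\gamma_k=0\}$. It satisfies (i), and its rows lie in this subspace. So the array $w=(p_{lk}b_{ki})$ belongs to $\W$, and
\[
 H(w)=\max_l\Bigl\|\sum_kp_{lk}v_k\Bigr\|=\max_l\Bigl\|\sum_kp_{lk}(\gamma_k+v_k)\Bigr\|<mc\le\mu(\W).
\]
This contradicts Proposition~\ref{prop}. \qed

\subsection{Proof of Theorem \ref{thm:pairs}}\label{sec:proofpairs}

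We have already seen that the condition is sufficient. For the converse take $n=2$, $m=3$, $(\alpha_1,\alpha_2)=(\alpha,\beta)$ and $(t_1,t_2,t_3)=(0,\eps,\delta)$. Let $\W$ consist of the arrays in which $w_{111},w_{121},w_{212},w_{223}$ have absolute value in $[1/2,1]$ and all other entries vanish. Put $c_0=\min\{1/4,\mu(\W)\}$. Then
\begin{equation}\label{eq:quot}
 \frac{h(\alpha+\eps)}{h(\alpha)},\quad\frac{h(\beta+\delta)}{h(\beta)},\quad\frac{h(1+\eps/\alpha)}{h(\alpha)}\quad\text{all lie in }[3/4,5/4].
\end{equation}
Suppose that both pairs are dependent. A relation $\xi_1^{k_1}\xi_2^{k_2}=1$ implies $|k_1|h(\xi_1)=|k_2|h(\xi_2)$. So after scaling, the two relations give an array $w\in\W$ with $H(w)=0$. By Proposition~\ref{prop}, some element of $\W$ is not rigid. Thus there are a variety through $(\alpha,\beta)$ with coordinate functions $x,y$, a derivation $D\ne0$ and non-zero reals $p,q$ such that
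\[
 \frac{Dx}x=p\,\frac{Dy}y,\qquad\frac{Dx}{x+\eps}=q\,\frac{Dy}{y+\delta}.
\]
Both $Dx$ and $Dy$ are non-zero, and dividing the equations gives
\begin{equation}\label{eq:div}
 q(1+\eps/x)=p(1+\delta/y).
\end{equation}
Applying $D$ to \eqref{eq:div} and using the first equation, we find $q\eps/x=\delta/y$. So \eqref{eq:div} becomes $q-p=q(p-1)\eps/x$. As $x$ is not constant, $p=q=1$. Hence $\eps y=\delta x$, and in particular $\eps\beta=\delta\alpha$.

Put $\zeta=\delta/\eps=\beta/\alpha=(\beta+\delta)/(\alpha+\eps)$. The two relations show that $[\zeta]$ is a multiple both of $[\alpha]$ and of $[\alpha+\eps]$. If $[\zeta]\ne0$, then $[\alpha+\eps]=e[\alpha]$ for a real $e$, and by \eqref{eq:quot} both $|e|$ and $|e-1|$ lie in $[3/4,5/4]$. This is impossible. So $[\zeta]=0$, which means that $\zeta$ is a root of unity. \qed

\section{Further open problems}

Our proof needs the translations to have smaller height than every entry of the tuple. For integer translations this restriction may be unnecessary, as Dubickas and Sha conjectured for $n=2$.

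\begin{question}
Is the total number of multiplicatively dependent integer translations of an $n$-tuple of pairwise distinct integers bounded in terms of $n$?
\end{question}

The constant $c(n,r)$ comes from a long recursion involving quantifier elimination, and we have not made it explicit. The examples after Theorem~\ref{thm:main} leave room for a much wider range of $t$.

\begin{question}
Let $0<c<1$ be arbitrary. Is the number of dependent translations with $h(t)\le c\min_ih(\alpha_i)$ bounded in terms of $n$ and $c$, once $\min_ih(\alpha_i)$ is large enough?
\end{question}

Finally, our upper and lower bounds agree only up to constant factors.

\begin{problem}
Find the smallest number of exceptions, between $nr+\binom n2$ and $nr+2\binom n2$, for which Theorem~\ref{thm:main} holds. Determine the asymptotic behaviour of the run length $R(n)$ from Corollary~\ref{cor:integers}.
\end{problem}

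\end{document}
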